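\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Survival in the Matheron--de Marsily model]
{On survival in the Matheron--de Marsily model: a proof by averaging the scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Survival probability; range; random walk in random scenery; martingale}

\begin{abstract}
Guillotin-Plantard and P\`ene proved that the survival probability in the Matheron--de Marsily model is asymptotic to a constant times $n^{-1/4}$, and identified the constant. We derive this theorem, with the accompanying limits for the range, from Donsker's theorem and Doob's inequality. One estimate, which compares the scenery with its moving average, replaces the functional limit theorem for the model, the maximal inequality for associated variables and the self-intersection asymptotics used before.
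\end{abstract}

\maketitle

\section{Results for random walks in random scenery}

Suppose that a particle diffuses across a stack of layers and is carried along each layer at a random velocity. Its displacement is then a random walk in random scenery (RWRS). This is how such processes enter the hydrological model of Matheron and de Marsily \cite{MdM}.

Their mathematical theory goes back to the scaling limits of Kesten and Spitzer \cite{KS} and Borodin \cite{Bor}. From a limit theorem of this kind, Guillotin-Plantard and P\`ene \cite{GP} deduced the exact asymptotics of the survival probability in the Matheron--de Marsily model. The aim of this note is a short proof of their theorem, Proposition \ref{main} below, that assumes no result on RWRS.

Fix $p\in(0,1)$ and put $q:=1-p$. Let $\xi=(\xi_y)_{y\in\ZZ}$ be i.i.d.\ with mean $0$ and variance $1$. Let $S$ be an independent random walk started at $0$, whose steps are $-1,0,1$ with probabilities $q/2,p,q/2$. The RWRS that we need collects the scenery whenever the walk stays in place:
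\[
Z_n:=\sum_{k=0}^{n-1}\xi_{S_k}\mathbf 1_{\{S_{k+1}=S_k\}},\qquad n\ge0 .
\]
Sequences are extended to real arguments by linear interpolation.

Let $(B_t)_{t\ge0}$ and $(W(x))_{x\in\RR}$ be independent standard Brownian motions, the second one two-sided. Let $L_t(x)$ be the local time of $B$, which is continuous and compactly supported in $x$. The Kesten--Spitzer process is defined, given $B$, by the Wiener integral
\[
\Delta_t:=\int_\RR L_t(x)\,dW(x).
\]
We set $K_p:=p\,q^{-1/4}$.

\begin{prop}\label{coupling}
One can construct on one probability space a continuous version of $(\Delta_t)_{t\in[0,1]}$ and copies $Z^{(n)}$ of $Z$ such that
\[
\lim_{n\to\infty}\EE\Big[\sup_{t\in[0,1]}\big|n^{-3/4}Z^{(n)}_{nt}-K_p\Delta_t\big|\Big]=0 .
\]
\end{prop}

The idea is to average the scenery over windows of length $h$. The averaged RWRS has size $O(n/\sqrt h)$ by the triangle inequality, and the error has size $O(\sqrt{nh})$ by Doob's inequality. For $h\approx\delta\sqrt n$, the averaged RWRS converges by Donsker's theorem, while the error is $O(\sqrt\delta\,n^{3/4})$.

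The contribution here is the argument, not the limit. For $\xi_y=\pm1$ the convergence in law is due to Guillotin-Plantard and Le Ny \cite{GL1,GL2}, and for the simple random walk in random scenery there are couplings with rates \cite{CKS}. Averaging at scale $\delta\sqrt n$ already appears in \cite{KS}, where it is applied to discrete local times and requires moment estimates for them. Cadre proved the Kesten--Spitzer theorem through weak convergence of stochastic integrals (see the account in \cite[Section 3]{GPr}). Adding a corrector to obtain a martingale is a classical device \cite{KV}.

The closest argument that we know is that of Iftimie, Pardoux and Piatnitski \cite[Section 3]{IPP}, for a diffusion in a random potential. They take a second primitive of the potential as corrector, find the limit of the resulting martingale, and recognize $\Delta$ by mollifying $W$ in It\^o's formula. We apply the corrector only to the difference between the scenery and its average. The martingale is then an error term, so its limit is never needed, and one bound gives both the convergence in law and the convergence of means.

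For an integer-valued process $Y$ started at $0$, define the range and the first return time by
\[
\cR_n(Y):=\#\{Y_0,\dots,Y_n\},\qquad T_0(Y):=\inf\{n\ge1: Y_n=0\}.
\]
The paper \cite{GP} also has two companion results on these quantities for stable RWRS. They play no part in the main theorem, and we include them for completeness. Let $X$ be a random walk started at $0$ whose steps generate $\ZZ$, and let $(\zeta_y)_{y\in\ZZ}$ be an independent i.i.d.\ integer-valued scenery. Assume that $n^{-1/\alpha}X_n$ and $n^{-1/\beta}(\zeta_1+\dots+\zeta_n)$ converge to nondegenerate stable laws of indices $\alpha\in(0,2]$ and $\beta\in(1,2]$, the first one symmetric if $\alpha=1$. Let $r_n$ be $n^{1/\alpha}$, $n/\log n$ or $n$ according as $\alpha>1$, $\alpha=1$ or $\alpha<1$, and put
\[
Y_n:=\sum_{k=1}^n\zeta_{X_k},\qquad a_n:=n\,r_n^{1/\beta-1}.
\]
It is known that $\PP(Y_n=0)=O(1/a_n)$ \cite{CGPS,CGP}. It is also known that, for $\beta=2$, the process $(Y_{\lfloor nt\rfloor}/a_n)_t$ converges in law for the $M_1$-topology to a continuous symmetric process $D$ \cite{KS,DU,CGP}.

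\begin{prop}[{\cite[Propositions 2 and 3]{GP}}]\label{stable}
We have $\EE[\cR_n(Y)]\asymp a_n$ and $\PP(T_0(Y)>n)\asymp a_n/n$. If moreover $\zeta_0\in\{-1,0,1\}$, then $\cR_n(Y)/a_n$ converges in law to $\sup_{[0,1]}D-\inf_{[0,1]}D$, and
\[
\frac{\EE[\cR_n(Y)]}{a_n}\to2\,\EE\Big[\sup_{[0,1]}D\Big],\qquad
\frac n{a_n}\PP(T_0(Y)>n)\to\max\Big(2-\frac1\alpha,1\Big)\EE\Big[\sup_{[0,1]}D\Big].
\]
\end{prop}

For this proposition only, we follow \cite{GP} and rely on the two limit theorems just quoted. The one simplification is a truncation that gives the upper bound for all $\alpha$ and $\beta$ at once.

\section{Results for the random walk on randomly oriented layers}

Orient each horizontal line $\ZZ\times\{y\}$ of $\ZZ^2$ by a sign $\xi_y$, the signs being independent and uniform on $\{-1,1\}$. Given the signs, the Matheron--de Marsily walk $M=(M^{(1)},M^{(2)})$ is the Markov chain started at the origin that jumps from $(x,y)$ to $(x+\xi_y,y)$ with probability $p$, and to each of $(x,y\pm1)$ with probability $q/2$. These are also the transitions of $(Z,S)$. So under the annealed law $\PP$, which averages over the signs, $M^{(1)}$ has the law of $Z$.

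Campanino and P\'etritis \cite{CP} showed that $M$ is transient. The survival problem concerns its returns to the vertical axis. Write
\[
T_0^{(1)}:=T_0(M^{(1)}),\qquad \cR_n^{(1)}:=\cR_n(M^{(1)})
\]
for the first return time to this axis and for the number of vertical lines met by time $n$. Redner \cite{Red} and Majumdar \cite{Maj} predicted that $\PP(T_0^{(1)}>n)$ decays like $n^{-1/4}$. The main theorem of \cite{GP}, Proposition 4 there, establishes this in the following sharp form.

\begin{prop}[Survival probability]\label{main}
For every $p\in(0,1)$, the sequence $n^{-3/4}\cR_n^{(1)}$ converges in law to $K_p(\sup_{[0,1]}\Delta-\inf_{[0,1]}\Delta)$. Furthermore,
\begin{equation}\label{mean}
\lim_{n\to\infty}n^{-3/4}\,\EE\big[\cR_n^{(1)}\big]=2K_p\,\EE\Big[\sup_{[0,1]}\Delta\Big]
\end{equation}
and
\begin{equation}\label{tail}
\lim_{n\to\infty}n^{1/4}\,\PP\big(T_0^{(1)}>n\big)=\frac32K_p\,\EE\Big[\sup_{[0,1]}\Delta\Big]\in(0,\infty).
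\end{equation}
\end{prop}

\begin{rk}
We keep from \cite{GP} the short passage from \eqref{mean} to \eqref{tail}. It rests on an identity going back to Dvoretzky and Erd\H os \cite{DE}, and it was developed for general processes with stationary increments in \cite{AGP}. The work lies in \eqref{mean}, for which \cite{GP} quotes three results:
\begin{itemize}
\item the functional limit theorem of \cite{GL1,GL2}, itself obtained from the Kesten--Spitzer theorem through an embedding with geometric jumps and a random time change;
\item a maximal inequality for positively associated variables;
\item the asymptotics of the mean number of self-intersections of $S$.
\end{itemize}
None of these is used in our proof of Proposition \ref{main}, and neither are discrete local times, characteristic functions or It\^o calculus. We use Donsker's theorem, Skorokhod's representation theorem, Doob's inequality $\|\max_{k\le n}|N_k|\|_2\le2\|N_n\|_2$ for martingales, and the basic properties of the local time and the Wiener integral that define $\Delta$.
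\end{rk}

\section{Proofs}

We begin with the link between the range and the return time. Let $Y$ be any integer-valued process with $Y_0=0$ and stationary increments. Counting each site at the last time it is visited in $\{0,\dots,n\}$ gives
\[
m_n:=\EE[\cR_n(Y)]=\sum_{j=0}^n\PP(Y_k\ne Y_j\text{ for all }j<k\le n)=\sum_{k=0}^n\PP(T_0(Y)>k).
\]
The terms of the last sum are nonincreasing. Hence, for $0\le i<n<j$,
\begin{equation}\label{slopes}
\frac{m_j-m_n}{j-n}\le\PP(T_0(Y)>n)\le\frac{m_n-m_i}{n-i}.
\end{equation}
Suppose that $(m_n)$ is regularly varying with index $\gamma>0$. Take $i=\lfloor xn\rfloor$ and $j=\lfloor yn\rfloor$, let $n\to\infty$, and then let $x\uparrow1$ and $y\downarrow1$. This yields
\begin{equation}\label{density}
\PP(T_0(Y)>n)\sim\gamma\,m_n/n .
\end{equation}
Both RWRS of Section 1 have stationary increments, because the joint law of the scenery seen from the walker and of the future steps does not depend on time. In particular, \eqref{tail} will follow from \eqref{mean}.

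We now come to the main estimate. Define $U$ on $\ZZ$ by $U(0)=0$ and $U(y)-U(y-1)=\xi_y$. For an integer $h\ge1$, put
\[
\bar\xi_y:=\frac{U(y+h)-U(y)}h=\frac{\xi_{y+1}+\dots+\xi_{y+h}}h,\qquad
\bar Z_n:=p\sum_{k=0}^{n-1}\bar\xi_{S_k}.
\]

\begin{lem}[Averaging the scenery]\label{avg}
For all integers $n,h\ge1$,
\[
\Big\|\max_{k\le n}|\bar Z_k|\Big\|_2\le\frac{pn}{\sqrt h}
\qquad\text{and}\qquad
\Big\|\max_{k\le n}|Z_k-\bar Z_k|\Big\|_2\le\frac{12}q\sqrt{nh}.
\]
\end{lem}

\begin{proof}
Since $S$ and $\xi$ are independent, $\|\bar\xi_{S_k}\|_2=h^{-1/2}$. The first bound follows by the triangle inequality.

For the second, let $g_y:=\frac1h\sum_{i=1}^h\big(U(y+i)-U(y)\big)$, so that
\[
\|g_y\|_2\le\sqrt h\qquad\text{and}\qquad g_y-g_{y-1}=\bar\xi_y-\xi_y .
\]
Define $G$ on $\ZZ$ by $G(0)=0$ and $G(y+1)-G(y)=g_y$. Condition on $\xi$ and on $S_0,\dots,S_k$, with $S_k=y$. The next increment of $G(S)$ has mean $\frac q2(\bar\xi_y-\xi_y)$, and the next increment of $Z-\bar Z$ has mean $p(\xi_y-\bar\xi_y)$. Therefore
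\[
N_k:=Z_k-\bar Z_k+\frac{2p}q\,G(S_k)
\]
is a martingale started at $0$.

Given the whole walk $S$, each increment of $G(S)$ is $0$ or $\pm g_y$ for a fixed $y$. So the increments of $N$, which are orthogonal, have $L^2$-norm at most $2+\frac{2p}q\sqrt h\le\frac2q\sqrt h$. By Doob's inequality,
\[
\Big\|\max_{k\le n}|N_k|\Big\|_2\le\frac4q\sqrt{nh}.
\]
Next let $\rho:=\max_{k\le n}|S_k|$. The triangle inequality given $S$, followed by Doob's inequality for $S$, shows that
\[
\Big\|\max_{k\le n}|G(S_k)|\Big\|_2\le\Big\|\sum_{-\rho\le y<\rho}|g_y|\Big\|_2\le2\sqrt h\,\|\rho\|_2\le4\sqrt{nh}.
\]
The last two displays give the second bound, with constant $(4+8p)/q\le12/q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coupling}]
Put $\ell:=\sqrt{qn}$, so that $K_pn^{3/4}=pn/\sqrt\ell$, and let
\[
B_n(t):=S_{nt}/\ell,\qquad W_n(x):=U(\ell x)/\sqrt\ell .
\]
By the theorems of Donsker and Skorokhod, we can choose a copy of $(S,\xi)$ for each $n$ so that, almost surely, $(B_n,W_n)\to(B,W)$ uniformly on compact sets. Fix $\delta>0$, take $h:=\lceil\delta\ell\rceil$, and note that $\delta_n:=h/\ell\to\delta$. From the $n$-th copy, form
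\[
A_n(t):=\frac{Z_{nt}}{K_pn^{3/4}},\qquad A_n^\delta(t):=\frac{\bar Z_{nt}}{K_pn^{3/4}},\qquad t\in[0,1].
\]
We work in the Banach space $\mathcal E$ of continuous processes on $[0,1]$ with finite norm $\|A\|_{\mathcal E}:=\EE[\sup_{[0,1]}|A|]$.

With $s_n:=\lfloor ns\rfloor/n$, the definition of $\bar Z$ reads
\[
A_n^\delta(t)=\int_0^t\frac{W_n(B_n(s_n)+\delta_n)-W_n(B_n(s_n))}{\delta_n}\,ds .
\]
Almost surely the integrand converges uniformly, so $A_n^\delta$ converges uniformly to
\[
\Delta^\delta_t:=\int_0^t\frac{W(B_s+\delta)-W(B_s)}\delta\,ds .
\]
The first bound of Lemma \ref{avg} gives $\|\sup_{[0,1]}|A_n^\delta|\|_2\le\delta^{-1/2}$, so this convergence also holds in $\mathcal E$. The second bound then gives, with $C:=12/(p\sqrt q)$,
\[
\limsup_{n\to\infty}\|A_n-\Delta^\delta\|_{\mathcal E}\le C\sqrt\delta .
\]
Since $\delta$ is arbitrary, $(A_n)$ is a Cauchy sequence in $\mathcal E$. Its limit $A$ satisfies $\|A-\Delta^\delta\|_{\mathcal E}\le C\sqrt\delta$ for every $\delta>0$.

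To identify $A$, fix $t$ and condition on $B$. The occupation times formula and Fubini's theorem for Wiener integrals give
\[
\Delta_t^\delta=\int_\RR L_t(x)\,\frac{W(x+\delta)-W(x)}\delta\,dx
=\int_\RR\Big(\frac1\delta\int_{z-\delta}^zL_t(x)\,dx\Big)\,dW(z).
\]
As $\delta\to0$, the function in parentheses tends to $L_t$ in $L^2(\RR)$. Hence $\Delta_t^\delta\to\Delta_t$ in probability, and $A$ is a continuous version of $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Here the steps of $Z$ lie in $\{-1,0,1\}$, so
\[
\cR_n(Z)=1+\max_{k\le n}Z_k-\min_{k\le n}Z_k .
\]
By Proposition \ref{coupling}, $n^{-3/4}\cR_n(Z^{(n)})$ converges in $L^1$ to $K_p(\sup_{[0,1]}\Delta-\inf_{[0,1]}\Delta)$. This gives the convergence in law. It also gives \eqref{mean} with a finite limit, since replacing $W$ by $-W$ shows that $\Delta$ is symmetric. The limit is positive because, given $B$, the variable $\Delta_1$ is a nondegenerate Gaussian. Finally, \eqref{density} with $\gamma=3/4$ gives \eqref{tail}.
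\end{proof}

The main theorem is now proved. We finish with the companion results.

\begin{proof}[Proof of Proposition \ref{stable}]
The sequence $(a_n)$ is regularly varying with index $\gamma=1-(1-1/\beta)/\max(\alpha,1)\in(0,1)$. Write $m_n:=\EE[\cR_n(Y)]$.

Newman and Wright \cite{NW} proved that the partial sums $V_k$ of centered, square integrable, associated variables satisfy $\EE[(\max_{k\le n}V_k)^2]\le\EE[V_n^2]$. Let $f(\zeta_0)$ be centered and square integrable. Given $X$, the variables $f(\zeta_{X_j})$ are drawn, with repetitions, from an independent family. So they are associated, and so are their negatives. Together with the classical bound $\PP(X_k=0)=O(k^{-1/\alpha})$, this gives a constant $c$, independent of $f$ and $n\ge2$, such that
\begin{equation}\label{NW}
\EE\Big[\max_{k\le n}\Big|\sum_{j=1}^kf(\zeta_{X_j})\Big|^2\Big]
\le2\|f(\zeta_0)\|_2^2\sum_{i,j=1}^n\PP(X_i=X_j)\le c\,\|f(\zeta_0)\|_2^2\,\frac{n^2}{r_n}.
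\end{equation}

If $\zeta_0\in\{-1,0,1\}$, then $\beta=2$ and $\cR_n(Y)=1+\max_{k\le n}Y_k-\min_{k\le n}Y_k$. The quoted functional limit theorem gives the convergence in law of $\cR_n(Y)/a_n$, and \eqref{NW} with $f(x)=x$ bounds this sequence in $L^2$. So the means converge, and \eqref{density} applies with $2\gamma=\max(2-1/\alpha,1)$.

In general, take $b:=r_n^{1/\beta}$ and $f(x):=x\mathbf 1_{\{|x|\le b\}}-\EE[\zeta_0\mathbf 1_{\{|\zeta_0|\le b\}}]$. The variable $\zeta_0$ is centered, satisfies $\PP(|\zeta_0|>x)=O(x^{-\beta})$, and is square integrable if $\beta=2$. Hence $\|f(\zeta_0)\|_2=O(b^{1-\beta/2})$ and $\|\zeta_0-f(\zeta_0)\|_1=O(b^{1-\beta})$. By \eqref{NW} and the triangle inequality,
\[
m_n\le1+2\,\EE\Big[\max_{k\le n}|Y_k|\Big]=O\big(n\,r_n^{-1/2}b^{1-\beta/2}+n\,b^{1-\beta}\big)=O(a_n).
\]
Conversely, apply the Cauchy--Schwarz inequality to $n=\EE\sum_x\#\{1\le k\le n:Y_k=x\}$, as in \cite{GP}. With the quoted bound $\PP(Y_k=0)=O(1/a_k)$, it gives
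\[
n^2\le m_n\sum_{i,j=1}^n\PP(Y_i=Y_j)=m_n\,O(n^2/a_n).
\]
Thus $m_n\asymp a_n$. The estimate for $\PP(T_0(Y)>n)$ follows from \eqref{slopes} with $i=0$ and $j=Jn$, for a large fixed integer $J$.
\end{proof}

\end{document}
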